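\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Lax Integrability of the Modified Camassa-Holm Equation\\ with a General Measure as Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang and Szmigielski determined when the distributional Lax pair of the modified Camassa-Holm equation is compatible on finite sums of peakons. We answer the same question when the momentum is any signed Radon measure with uniformly bounded local mass. Compatibility is equivalent to an explicit infinite family of local conservation laws. These say that the equation holds with the averaged product, and that peakons keep their masses and never meet. For finite measures the resulting solutions preserve the spectrum and the $H^1$ norm. We prove uniqueness in three classes of solutions, and show that without such a restriction a two-peakon datum has a continuum of Lax compatible evolutions.
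\end{abstract}

\section{Introduction}

The modified Camassa-Holm (mCH) equation
\begin{equation}\label{mch}
m_t+(Qm)_x=0,\qquad m=u-u_{xx},\qquad Q=u^2-u_x^2,
\end{equation}
goes back to Fokas \cite{Fokas}, Fuchssteiner \cite{Fuchs}, and Olver and Rosenau \cite{OR}. We use the Lax pair given by Qiao \cite{Qiao}. At a peak of $u$ the measure $m$ has an atom and $Q$ may jump, so the product $Qm$ needs a definition. Gui, Liu, Olver and Qu \cite{GLOQ} obtain one from a weak formulation. Chang and Szmigielski \cite{CS16} proposed to obtain it from the Lax pair instead. For $u=\sum_{j=1}^n m_je^{-|x-x_j|}$ they showed that compatibility forces $Q(x_j)$ to be the mean of the one-sided limits, and that the $H^1$ norm is then preserved.

The resulting peakon system was solved by inverse spectral methods in \cite{CS18} and shown to be Liouville integrable in \cite{CS17}; see \cite{LS} for a survey. Gao \cite{Gao} formulated the averaged equation for general measures. He continued finitely many peakons through collisions with constant $H^1$ norm, and showed that uniqueness fails if peakons may split. For the weak formulation of \cite{GLOQ}, measure data are treated in \cite{GL17,GL18,Zhang}.

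To our knowledge, compatibility of the Lax pair itself has been decided only for smooth solutions and for finite sums of peakons. In the second case one compares coefficients of $\delta$ and $\delta'$ along given smooth trajectories. This method does not reach infinitely many peaks, singular continuous measures, or peaks embedded in continuous momentum. We treat all of these together, with no assumption on sign, decay or the existence of trajectories. The results are as follows.
\begin{enumerate}
\item The Lax pair is compatible if and only if $Q$ takes its averaged value and all the measures $m(\{x\})^k\,m$, $k\ge0$, satisfy the continuity equation with that velocity (Theorem \ref{thm:main}). This is strictly stronger than the averaged equation, which is the case $k=0$.
\item For finite measures such solutions are isospectral and preserve the $H^1$ norm (Theorem \ref{thm:spec}).
\item They are unique if the datum has no atoms, if the solution is purely atomic, or if it is nonnegative with a bounded continuous part (Theorem \ref{thm:uniq}).
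\item They are not unique in general: a peakon can emit momentum of both signs without changing the spectrum (Theorem \ref{thm:nonuniq}).
\end{enumerate}

\section{Measure-valued solutions of the modified CH equation; a comparison}

For $f\in BV_{loc}(\R)$ let $f_\pm$ be the one-sided limits, $[f]=f_+-f_-$ and $\avg f=\frac12(f_++f_-)$. Then $D_x(fg)=\avg f D_xg+\avg g D_xf$. We identify functions with absolutely continuous measures.

Let $\M$ be the space of real Radon measures with $\|m\|=\sup_x|m|([x,x+1])<\infty$. For $m\in\M$ put
\[
u=\tfrac12e^{-|x|}\star m,\qquad v=u_x,\qquad Q=u^2-v^2,\qquad \mu(x)=m(\{x\}),
\]
and let $m^c$ be the atomless part of $m$. The functions $u,v$ are bounded by a multiple of $\|m\|$, and
\begin{equation}\label{basic}
D_xv=u-m,\qquad [v]=-\mu,\qquad D_xQ=2\avg v\,m .
\end{equation}
Throughout, $T'$ denotes an arbitrary number in $(0,T)$.

\begin{definition}
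A \emph{path} is a vaguely continuous map $m:[0,T)\to\M$ with $\|m(t)\|$ bounded on each $[0,T']$. A \emph{regularization} of $Q$ is a Borel function $q(t,x)$, bounded on each $[0,T']\times\R$, which equals $Q$ wherever $\mu=0$. A Borel family $\nu(t)$ of complex measures, with $\|\nu(t)\|$ bounded on each $[0,T']$, is \emph{transported by $q$} if
\begin{equation}\label{transp}
\int\varphi\,d\nu(t)-\int\varphi\,d\nu(0)=\int_0^t\!\!\int q\,\varphi'\,d\nu(\tau)\,d\tau,
\qquad \varphi\in C^1_c(\R),\quad 0\le t<T .
\end{equation}
Equivalently, $\nu$ is vaguely continuous and $\LL\nu:=D_t\nu+D_x(q\nu)=0$.
\end{definition}

Each known interpretation of \eqref{mch} says that $m$ is transported by some regularization. The weak formulation of \cite{GLOQ} reads $v^2D_xv$ as $\frac13D_x(v^3)$, which gives $q=\avg Q+\mu^2/6$. The formulation of \cite{CS16,Gao} has $q=\avg Q$, and we call its solutions \emph{conservative}.

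\subsection{Lax integrability and the permanence of peakons}

We begin with the class that the Lax pair selects. Its name is justified in Section \ref{sec:lax}.

\begin{definition}
A path $m$ is a \emph{Lax solution} if $\mu^km$ is transported by $\avg Q$ for every $k\ge0$ (with $\mu^0=1$):
\begin{equation}\label{hier}
D_t(\mu^km)+D_x\big(\avg Q\,\mu^km\big)=0,\qquad k=0,1,2,\dots
\end{equation}
\end{definition}

\begin{proposition}\label{prop:atoms}
A conservative solution is a Lax solution if and only if
\begin{equation}\label{atoms}
m(t)=m^c(t)+\sum_j\mu_j\delta_{x_j(t)},\qquad \dot x_j=\avg Q(t,x_j)\ \text{ a.e.},
\end{equation}
where the $\mu_j\ne0$ are constants and the $x_j$ are at most countably many locally Lipschitz curves on $[0,T)$, no two of which ever meet. In that case $\phi(\mu)m$ is transported for every locally bounded Borel function $\phi$.
\end{proposition}

\begin{proof}
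Let $m$ be a Lax solution. By Weierstrass' theorem $\phi(\mu)m$ satisfies \eqref{transp} for continuous $\phi$, and by dominated convergence also for $\phi=s^{-1}\mathbf 1_{\{s\}}$, $s\ne0$. So the counting measure $n(t)$ of the locally finite set $\{x:\mu(t,x)=s\}$ is transported, and in particular vaguely continuous.

Let $x_0$ be a point of $n(t_0)$ and $E$ a small open interval around it. All points of $n(t)$ have mass one. Hence for $t$ near $t_0$ there is exactly one of them, $x(t)$, in $E$, and $x(t)\to x_0$ as $t\to t_0$. A test function supported in $E$ and equal to $x$ near $x_0$ gives $\dot x=\avg Q(t,x)$. This speed is bounded, and the set $\{(t,x):\mu=s\}$ is closed by vague continuity. The curve therefore continues uniquely, in both directions, to all of $[0,T)$. Curves with the same $s$ cannot meet, by this uniqueness. Curves with different $s$ cannot meet because $\mu(t,x)$ has only one value.

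Conversely, assume \eqref{atoms}. Only atoms starting in a bounded set reach the support of a test function by time $T'$, and their masses are summable. So $\sum_j\phi(\mu_j)\mu_j\delta_{x_j}$ is transported term by term. Subtracting the case $\phi=1$ from $m$ shows that $m^c$ is transported as well.
\end{proof}

\begin{remark}
A Lax solution cannot be continued to a time at which two peakons collide. In particular, merging and splitting peakons as in \cite{Gao} give conservative solutions which are not Lax solutions.
\end{remark}

\subsection{Lax integrability and the preservation of the spectrum}

For a finite measure $m$ define
\[
d(\lambda)=1+\sum_{k\ge1}\Big(-\frac{\lambda^2}{4}\Big)^kI_k,\qquad
I_k=\int_{y_1<\dots<y_{2k}}e^{y_1-y_2+\dots+y_{2k-1}-y_{2k}}\,dm(y_1)\cdots dm(y_{2k}).
\]
This function is entire, since $|I_k|\le |m|(\R)^{2k}/(2k)!$. For finitely many peakons it is the characteristic polynomial of the boundary value problem in \cite{CS18}.

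\begin{theorem}\label{thm:spec}
Let $m$ be a Lax solution with $|m(t)|(\R)$ bounded on each $[0,T']$. Then $d(\lambda)$, all the $I_k$, and $\|u\|_{H^1}$ are independent of $t$.
\end{theorem}

The invariance of $d$ is proved at the end of Section \ref{sec:lax}. The last assertion follows from it, from Proposition \ref{prop:atoms}, and from
\[
\|u\|_{H^1}^2=\int u\,dm=I_1+\tfrac12\sum_j\mu_j^2 .
\]

\section{Lax integrability and measure-valued solutions}\label{sec:lax}

Set
\[
\sigma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad
V_0=\begin{bmatrix}4\lambda^{-2}+Q&-2\lambda^{-1}(u-v)\\ 2\lambda^{-1}(u+v)&-Q\end{bmatrix}.
\]
The lower left entry of $V_0$ is as in \cite{CS18}; the power $\lambda^{-2}$ in that entry in \cite{CS16} is a misprint. By \cite{CS16}, finite sums of peakons already single out the left or the right limit as the value of $\Psi$ at an atom. We take the left one and obtain
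\begin{subequations}\label{lax}
\begin{align}
D_x\Psi&=\tfrac12\big(-\sigma\Psi+\lambda J\Psi_-\,m\big),\label{laxx}\\
D_t\Psi&=\tfrac12\big(V_0\Psi-\lambda qJ\Psi_-\,m\big).\label{laxt}
\end{align}
\end{subequations}

\begin{definition}
Let $m$ be a path and $q$ a regularization. The pair \eqref{lax} is \emph{compatible at} $\lambda\in\R\setminus\{0\}$ if there is a real $2\times2$ matrix function $\Psi\in C([0,T);L^1_{loc}(\R))$ such that $\Psi(t,\cdot)$ is an invertible $BV_{loc}$ solution of \eqref{laxx} for every $t$, and \eqref{laxt} holds in distributions on $(0,T)\times\R$.
\end{definition}

As in \cite{CS16}, time is a parameter in \eqref{laxx}, so this equation is imposed at every $t$. Its jump matrices $1+\frac\lambda2\mu J$ are invertible, and $\det\Psi(t,\cdot)$ changes only at atoms, by the factors $1+\lambda^2\mu^2/4$. By Gronwall's inequality $\Psi$ is locally bounded and of locally bounded variation in $x$, uniformly on $[0,T']$. Thus \eqref{laxt} makes sense.

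\begin{theorem}\label{thm:main}
For a path $m$ and a regularization $q$ the following are equivalent.
\begin{enumerate}
\item[(a)] The pair \eqref{lax} is compatible at every real $\lambda\ne0$.
\item[(b)] It is compatible at every term of some sequence of nonzero reals $\lambda_n\to0$.
\item[(c)] $q(t,\cdot)=\avg Q(t,\cdot)$ for almost every $t$, and $m$ is a Lax solution.
\end{enumerate}
\end{theorem}

For finitely many peakons, (c) is the system of ordinary differential equations found in \cite{CS16}. For a weak solution in the sense of \cite{GLOQ}, the theorem and Proposition \ref{prop:atoms} show that the pair is compatible exactly when $m(t)$ never has an atom.

The proof uses Vol'pert's calculus \cite{Volpert}, which also underlies the definition in \cite{Gao}. Let $F$ be locally bounded, with variation in $x$ locally bounded uniformly in $t$. We write $\D F=G$ if $G$ is a locally bounded function and $D_tF+qD_xF=G$.

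\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item If $F$ is vector valued, $\D F=G$ and $h\in C^1$, then $\D h(F)=h'(F)G$.
\item If $\D F=G$, then
\[
\LL(D_xF)=D_xG,\qquad \LL F=G+\avg F D_xQ+(\avg Q-q)D_xF .
\]
\item A transported family $\nu$ has a \emph{potential}: a locally bounded $N\in C([0,T);L^1_{loc})$ with $D_xN(t)=\nu(t)$ for all $t$ and $\D N=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both partial derivatives of $F$ are measures, so $F$ is locally $BV$ in $(t,x)$. Vol'pert's chain rule \cite[Theorem 3.96]{AFP} states that $Dh(F)=\widehat{h'}\,DF$. Here $\widehat{h'}$ is the mean of $h'$ over the segment joining the two traces of $F$. It is the same Borel function for $D_t$ and $D_x$, and it equals $h'(F)$ Lebesgue a.e. Multiply $D_tF+qD_xF=G$ by it.

(2) The first formula is the $x$-derivative of $\D F=G$. The second follows from $\LL F=D_tF+D_x(QF)$ and the product rule.

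(3) Fix $\varphi_0\in C_c^1$ with integral $1$. Let $N(t)$ be the primitive of $\nu(t)$ with $\int N\varphi_0\,dx=-\int_0^t\int q\varphi_0\,d\nu\,d\tau$. Every test function is a multiple of $\varphi_0$ plus the derivative of a test function. So \eqref{transp} gives $N(t)-N(0)=-\int_0^tq\nu\,d\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write a real column $\psi$ as $w=\psi_1+i\psi_2$. Adding $q$ times \eqref{laxx} to \eqref{laxt} turns the pair into
\begin{equation}\label{w}
D_xw=-\tfrac12\bar w-\tfrac{i\lambda}2w_-m,\qquad \D w=\alpha w+\beta\bar w,\qquad
\alpha=\frac1{\lambda^2}+\frac{iu}\lambda,\quad \beta=\frac1{\lambda^2}+\frac{iv}\lambda .
\end{equation}
Introduce the measure
\begin{equation}\label{Lambda}
\Lambda=-\tfrac{i\lambda}2m^c+\sum_x\log\big(1-\tfrac{i\lambda}2\mu(x)\big)\delta_x,
\qquad |\Lambda|\le\tfrac{|\lambda|}2|m| .
\end{equation}
Both directions of the proof use the following consequence of \eqref{basic} and the product rule. For a function $r$,
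\begin{equation}\label{key}
D_x\rho=r+i\lambda\avg\rho m\quad\Longrightarrow\quad
D_x(\beta\rho)+\tfrac12\avg\rho D_xQ=\beta r+\frac{iu}\lambda\rho .
\end{equation}
Indeed, the coefficient of $\avg\rho m$ on the left of the conclusion is $i\lambda\avg\beta-i/\lambda+\avg v=0$.

The implication (a)$\Rightarrow$(b) is trivial.

\smallskip
\emph{(b)$\Rightarrow$(c).} Let $K$ bound $\|m(t)\|$ on $[0,T']$, and take $\lambda=\lambda_n$ with $|\lambda|K\le1$. Let $w$ come from a column of $\Psi$ and put $\rho=\bar w/w$. For each $t$ the function $w$ has a logarithm satisfying
\begin{equation}\label{logw}
D_x\log w=-\tfrac12\rho+\Lambda .
\end{equation}
Its variation on a unit interval $E$ is at most $1$.

We need a branch which is also continuous in time. Fix $t_0<T'$ and $x_0\in E$. By continuity in $L^1(E)$, for $t$ near $t_0$ there is $x'\in E$ at which $w(t,x')/w(t_0,x')$ is close to $1$. Hence $w(t,x)/w(t_0,x_0)\in\{e^\theta:|\theta|\le3\}$ for all $x\in E$. Since $3<\pi$, one smooth branch of the logarithm serves near $\{t_0\}\times E$. It satisfies \eqref{logw} and is continuous in $t$ with values in $L^1(E)$. In particular $\Lambda$ is vaguely continuous on $[0,T')$.

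At an atom, $(1-\frac{i\lambda}2\mu)\rho_+=(1+\frac{i\lambda}2\mu)\rho_-$, that is, $[\rho]=i\lambda\mu\avg\rho$. Together with \eqref{w}, \eqref{logw} and Lemma \ref{lem:calc}(1) this gives
\[
D_x\rho=\tfrac12(\rho^2-1)+i\lambda\avg\rho m,\qquad
\D\log w=\alpha+\beta\rho,\qquad
\D\rho=\bar\beta-\frac{2iu}\lambda\rho-\beta\rho^2 .
\]
Apply $\LL$ to \eqref{logw}, and use Lemma \ref{lem:calc}(2) and then \eqref{key}:
\begin{align*}
\LL\Lambda&=D_x(\alpha+\beta\rho)+\tfrac12\D\rho+\tfrac12\avg\rho D_xQ+\tfrac12(\avg Q-q)D_x\rho\\
&=\frac{iv}\lambda+\frac\beta2(\rho^2-1)+\frac{iu}\lambda\rho
+\frac12\Big(\bar\beta-\frac{2iu}\lambda\rho-\beta\rho^2\Big)+\tfrac12(\avg Q-q)D_x\rho .
\end{align*}
Since $\bar\beta-\beta=-2iv/\lambda$, all terms but the last cancel, and
\begin{equation}\label{curv}
\LL\Lambda=\tfrac12(\avg Q-q)\,D_x\rho .
\end{equation}

The left side does not depend on the column. So the functions $\rho^1,\rho^2$ of the two columns satisfy $(\avg Q-q)D_x(\rho^1-\rho^2)=0$ for almost every $t$. At an atom,
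\[
[\rho^1-\rho^2]=\frac{i\lambda\mu}{1-i\lambda\mu/2}\,(\rho^1_--\rho^2_-)\ne0,
\]
because the columns of $\Psi_-$ are independent over $\R$. Hence $q=\avg Q$ for almost every $t$, and by \eqref{curv} the measure $\Lambda$ is transported on $[0,T')$.

Finally,
\[
\Lambda=-\sum_{k\ge0}\frac{(i\lambda/2)^{k+1}}{k+1}\,\mu^km\qquad\text{for }|\lambda|K<2 .
\]
For fixed $\varphi$ and $t$, the difference of the two sides of \eqref{transp} for $\Lambda$ is therefore a power series in $\lambda$. It vanishes at $\lambda_n$ for all large $n$, so all its coefficients vanish. This is \eqref{hier}.

\smallskip
\emph{(c)$\Rightarrow$(a).} Fix a real $\lambda\ne0$. By Proposition \ref{prop:atoms}, $\Lambda$ is transported. Let $\Theta$ be its potential and now put $\rho=e^{\bar\Theta-\Theta}$. Then
\[
D_xe^\Theta=-\tfrac{i\lambda}2(e^\Theta)_-m,\qquad D_x\rho=i\lambda\avg\rho m,\qquad \D e^\Theta=\D\rho=0 .
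\]
For a locally Lipschitz $z$, the function $w=e^\Theta z$ therefore solves \eqref{w} provided
\begin{equation}\label{z}
z_x=A\bar z,\qquad z_t=\alpha z+B\bar z,\qquad\text{where } A=-\tfrac12\rho,\quad B=(\beta+\tfrac12Q)\rho .
\end{equation}
These coefficients are bounded functions. The zero curvature conditions for \eqref{z} are
\[
D_x\alpha=A\bar B-\bar AB,\qquad D_tA-D_xB=(\alpha-\bar\alpha)A .
\]
Both sides of the first equal $iv/\lambda$. For the second, Lemma \ref{lem:calc}(2) and \eqref{key} with $r=0$ give
\[
D_tA-D_xB=-\tfrac12\LL\rho-D_x(\beta\rho)=-\tfrac12\avg\rho D_xQ-D_x(\beta\rho)=-\frac{iu}\lambda\rho=(\alpha-\bar\alpha)A .
\]
In real form, \eqref{z} is thus a system $Z_x=\mathsf AZ$, $Z_t=\mathsf BZ$ with locally bounded coefficients and $\mathsf A_t-\mathsf B_x+[\mathsf A,\mathsf B]=0$ in distributions.

Such a system has an invertible locally Lipschitz solution (compare \cite{Mardare}). We include the argument. Mollify the coefficients, averaging over later times only. The curvature of the mollified pair is $R_\varepsilon=[\mathsf A_\varepsilon,\mathsf B_\varepsilon]-[\mathsf A,\mathsf B]_\varepsilon$, which tends to $0$ boundedly in $L^1_{loc}$. Starting from $Z^\varepsilon(0,0)=1$, solve the mollified $t$-equation along $x=0$, and then the mollified $x$-equation. The error $E^\varepsilon=Z^\varepsilon_t-\mathsf B_\varepsilon Z^\varepsilon$ vanishes at $x=0$ and satisfies $E^\varepsilon_x=\mathsf A_\varepsilon E^\varepsilon+R_\varepsilon Z^\varepsilon$. So it also tends to $0$ boundedly in $L^1_{loc}$. The $Z^\varepsilon$ are then locally equi-Lipschitz, and their determinants are locally bounded below by Liouville's formula. A subsequence converges to the required solution.

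The $x$-equation holds at every $t$, because $\rho\in C([0,T);L^1_{loc})$. Multiplying the two columns of $Z$, viewed as complex functions, by $e^\Theta$ gives $\Psi$.
\end{proof}

\begin{remark}
With right limits in \eqref{lax}, the logarithm in \eqref{Lambda} becomes $-\log(1+\frac{i\lambda}2\mu)$. The jump relation for $\rho$ is unchanged, and the same proof gives the same theorem.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
We work on $[0,T']$. Since $d$ is entire, it suffices to treat small real $\lambda\ne0$. For each $t$, equation \eqref{laxx} has the solution $\chi=e^{x/2}(\frac\lambda2f,\,g)^{\mathsf T}$ defined by
\[
f(x)=\int_{y<x}e^{y-x}g\,dm,\qquad g(x)=1-\frac{\lambda^2}4\int_{y<x}f\,dm .
\]
Iteration shows that $f$ is bounded and $|g-1|\le\frac12$, uniformly in $t$. It also gives $f(\pm\infty)=0$, $g(-\infty)=1$ and $g(+\infty)=d(\lambda)$.

Let $\Psi$ be given by Theorem \ref{thm:main}, and let $\psi=\Psi c$ with $c$ a constant vector. By \eqref{logw}, $|\psi|\le Ce^{|x|/2}$. Since $D_x(e^{x/2}\psi_1)=\frac\lambda2e^{x/2}(\psi_2)_-m$, the limit $\Gamma(t)=\lim_{x\to-\infty}e^{x/2}\psi_1$ exists.

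Test the first row of \eqref{laxt} with $e^{x/2}\varphi_0(x-R)$, integrate in time, and let $R\to-\infty$. The terms containing $u$, $v$ or $m$ tend to zero boundedly for each $t$. We get $\dot\Gamma=2\lambda^{-2}\Gamma$. Choose $c\ne0$ with $\Gamma(0)=0$, so that $\Gamma\equiv0$.

The Wronskian of $\psi$ and $\chi$ tends to $\Gamma=0$ at $-\infty$. As $\prod(1+\lambda^2\mu^2/4)$ converges, it vanishes identically. So $\psi=\theta(t)\chi$, with $\theta$ nonzero, and bounded because $g\ge\frac12$. In particular $e^{-x/2}\psi$ is bounded on $[0,T']\times\R$.

Now test the second row of \eqref{laxt} with $e^{-x/2}\varphi_0(x-R)$ and let $R\to\mp\infty$. Every term on the right disappears in the limit. Hence $\theta$ and $\theta\,d(\lambda)$ are both constant in time.
\end{proof}

\section{Lax integrability and uniqueness}

We use a version for measures of the Lagrangian system of Gao and Liu \cite{GL18}. For $\omega\in\M$ and $X-\mathrm{id}\in L^\infty(|\omega|)$ put
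\[
a(\xi)=\int_{\eta<\xi}e^{X(\eta)-X(\xi)}d\omega(\eta),\qquad
b(\xi)=\int_{\eta>\xi}e^{X(\xi)-X(\eta)}d\omega(\eta),
\]
and consider
\begin{equation}\label{ode}
\dot X=F[X]:=ab+\tfrac12\,\omega(\{\xi\})\,(a+b).
\end{equation}
The map $F$ is bounded and Lipschitz on bounded sets of displacements $X-\mathrm{id}$. So \eqref{ode} has a unique maximal solution for each initial value.

Call $X$ \emph{ordered} if $X(\xi)<X(\eta)$ for $|\omega|\otimes|\omega|$-almost every pair $\xi<\eta$. Suppose this holds, and let $m=X_\#\omega$ be the image measure. At the point $X(\xi)$ we then have $(u-v)_-=a$ and $(u+v)_+=b$, and so
\begin{equation}\label{lagr}
\mu(X(\xi))=\omega(\{\xi\}),\qquad \avg Q(X(\xi))=F[X](\xi)\qquad\text{for $|\omega|$-a.e. }\xi .
\end{equation}
For any $X$, the function $\xi\mapsto\int_{\eta<\xi}e^Xd\omega\int_{\eta\ge\xi}e^{-X}d\omega$ has average $F[X]$ and derivative $(b-a)\omega$. Thus
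\begin{equation}\label{incr}
F[X](\eta)-F[X](\xi)=\int_{[\xi,\eta]}(b-a)\,d\omega,
\end{equation}
where the endpoints are counted with weight $\frac12$.

\begin{theorem}\label{thm:uniq}
Let $m_0\in\M$, and let $X$ solve \eqref{ode} with $\omega=m_0$ and $X(0)=\mathrm{id}$. Let $T_*\ge0$ be the supremum of the $T$ such that $X(t)$ exists and is ordered for all $t<T$.
\begin{enumerate}
\item The path $X(t)_\#m_0$ is a Lax solution on $[0,T_*)$. One has $T_*>0$ if, for some $C$,
\begin{equation}\label{gap}
|m_0|([\xi,\eta])\le C(\eta-\xi)\qquad\text{for $|m_0|\otimes|m_0|$-almost every pair }\xi<\eta .
\end{equation}
\item Let $m$ be a Lax solution on $[0,T)$ with $m(0)=m_0$. Assume one of the following:
\begin{enumerate}
\item[(i)] $m_0$ has no atoms;
\item[(ii)] every $m(t)$ is purely atomic;
\item[(iii)] $m(t)\ge0$, and $m^c(t)$ has a density bounded on each $[0,T']\times\R$.
\end{enumerate}
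Then $T\le T_*$ and $m(t)=X(t)_\#m_0$.
\end{enumerate}
\end{theorem}

In classes (i) and (ii), $T_*$ is therefore the exact lifespan. Condition \eqref{gap} covers bounded densities, with or without finitely many atoms outside their support. It also covers periodic trains of peakons, and accumulating ones such as $\sum_{j\ge1}2^{-j}\delta_{2^{-j}}$. For decaying data, case (i) is close to Zhang's uniqueness theorem for entropy solutions \cite{Zhang}.

\begin{proof}
(1) By \eqref{lagr}, $\mu^km$ is the image of $m_0(\{\xi\})^km_0$ under $X(t)$, and $\dot X=\avg Q(t,X)$. This gives \eqref{transp}. Under \eqref{gap}, formula \eqref{incr} yields $X(t,\eta)-X(t,\xi)\ge\frac12(\eta-\xi)$ for small $t$.

(2) It suffices to find curves $\gamma(t,\xi)$ such that
\[
\gamma(0,\xi)=\xi,\qquad \dot\gamma=\avg Q(t,\gamma),\qquad m(t)=\gamma(t)_\#m_0,
\]
with $\gamma(t)$ ordered for every $t$. By \eqref{lagr} such curves solve \eqref{ode}, so $\gamma=X$ by Gronwall's inequality. Their displacement is bounded on $[0,T']$, so $X$ exists on all of $[0,T)$. In case (ii) the curves are supplied by Proposition \ref{prop:atoms}.

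\smallskip
\emph{Case (i).} We use a kinetic formulation in the manner of \cite{LPT}. By Proposition \ref{prop:atoms} no $m(t)$ has atoms, so the potential $M$ of $m$ is continuous in $x$. The function $P=v+M$ satisfies $P_x=u$. Choose $H\in C_c^1(\R)$ with $H(s)=s^2$ on the range of $v$ over $[0,T']\times\R$, and set
\[
c(t,x,\ell)=u^2-H(P-\ell),\qquad \kappa(t,x,\ell)=\mathbf 1_{\{\ell<M(t,x)\}} .
\]
The field $c$ is bounded, has bounded derivatives in $x$ and $\ell$, and equals $Q$ at $\ell=M$. For $\phi\in C_c(\R)$, Lemma \ref{lem:calc}(1) and the chain rule in $x$ give
\[
D_t\!\int\phi\,\kappa\,d\ell=-Q\,\phi(M)\,m,\qquad
D_x\!\int\phi\,c\,\kappa\,d\ell=Q\,\phi(M)\,m+\int\phi\,c_x\kappa\,d\ell .
\]
Hence $\kappa$ is a bounded weak solution of the linear equation $\kappa_t+c\kappa_x=0$, continuous in $t$ with values in $L^1_{loc}$. Since $c$ is Lipschitz, $\kappa$ is carried by the flow $\Phi(t,\xi,\ell)$ of $c$. That is, for each $t$ and almost every $(\xi,\ell)$,
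\[
M(t,\Phi(t,\xi,\ell))>\ell\iff M(0,\xi)>\ell .
\]
Put $\gamma(t,\xi)=\Phi(t,\xi,M(0,\xi))$. Approach $(\xi,M(0,\xi))$ by such pairs from above and from below the graph of $M(0,\cdot)$. By continuity,
\[
M(t,\gamma(t,\xi))=M(0,\xi)\qquad\text{for all }\xi .
\]
In particular $\dot\gamma=Q(t,\gamma)$. Two of these curves can meet only if they have the same level $\ell$, and then they belong to the same Lipschitz flow. So $\gamma(t,\cdot)$ is injective. Being continuous with bounded displacement, it is an increasing homeomorphism, and the last identity gives $m(t)=\gamma(t)_\#m_0$.

\smallskip
\emph{Case (iii).} Let $r$ be the density of $m^c$ and $N$ its potential. Then $N_x=r$ and $N_t=-Qr$, so $N$ is locally Lipschitz. We first show that no continuous mass crosses a peakon. For an atom $x_j$ put $N^\pm_\varepsilon(t)=\varepsilon^{-1}\int_0^\varepsilon N(t,x_j(t)\pm y)\,dy$. Then
\[
\dot N^\pm_\varepsilon=\frac1\varepsilon\int_0^\varepsilon\big(\avg Q(t,x_j)-Q(t,x_j\pm y)\big)\,r(t,x_j\pm y)\,dy
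=\mp\tfrac12[Q](t,x_j)\,r_\varepsilon^\pm+o(1).
\]
Here the averages $r^\pm_\varepsilon\ge0$ are bounded, and the error tends to zero boundedly for each $t$. Passing to weak-$*$ limits $r^\pm\ge0$, we find
\[
\frac d{dt}N(t,x_j(t))=-\tfrac12[Q]\,r^+=\tfrac12[Q]\,r^- .
\]
The two expressions have opposite signs, so $N(t,x_j(t))$ is constant.

Let $L$ bound $|Q|$ on $[0,T']\times\R$. Since $|N_t|\le LN_x$, the limits $N(t,\pm\infty)$ do not depend on $t$. For $y$ between them, $Y(t,y)=\inf\{x:N(t,x)>y\}$ is $L$-Lipschitz in $t$ and strictly increasing in $y$. For $h\in C^1$ with bounded derivative, Lemma \ref{lem:calc} shows that
\[
D_xh(N)=Y(t)_\#\big(h'(y)\,dy\big)
\]
is transported. As $h'$ is arbitrary, \eqref{transp} gives $\dot Y=\avg Q(t,Y)$ for almost every $y$.

Let $\gamma(t,\xi)=x_j(t)$ if $\xi=x_j(0)$, and $\gamma(t,\xi)=Y(t,N(0,\xi))$ otherwise. Atoms keep their mutual order by Proposition \ref{prop:atoms}. They keep their order relative to the curves $Y$ because $N(t,x_j(t))$ is constant. So $\gamma$ has all the required properties.
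\end{proof}

For data with atoms, a restriction such as (ii) or (iii) cannot be omitted.

\begin{theorem}\label{thm:nonuniq}
Let $m_0=\delta_0+\delta_1$. There is $T>0$ such that for every $h\in[0,\frac18]$ there is a Lax solution on $[0,T)$ with $m(0)=m_0$ and
\[
|m(t)|(\R)=2+2h\qquad\text{for }0<t<T .
\]
All these solutions have the same function $d(\lambda)$ and the same $H^1$ norm.
\end{theorem}

\begin{proof}
Solve \eqref{ode} with
\[
\omega=\mathbf 1_{(-2h,-h)}+\delta_0-\mathbf 1_{(h,2h)}+\delta_1,\qquad
X(0,\xi)=0\ \ (\xi<1),\qquad X(0,1)=1,
\]
and put $m(t)=X(t)_\#\omega$. Then $m(0)=m_0$. At $t=0$, with $0<y<h$,
\[
b-a=\begin{cases}
1+e^{-1}-2y,&\xi=-2h+y,\\
e^{-1}-2h,&\xi=0,\\
e^{-1}-1-2y,&\xi=2h-y.
\end{cases}
\]
Hence $(b-a)\omega\ge\frac1{10}|\omega|$ on $\{\xi<1\}$. On an interval $[0,T)$ independent of $h$, this remains true with $\frac1{20}$ in place of $\frac1{10}$, and $X(t,1)$ stays to the right of all other positions. By \eqref{incr}, $X(t)$ is ordered for $0<t<T$. In particular $|m(t)|(\R)=|\omega|(\R)=2+2h$.

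For $t>0$, \eqref{lagr} gives $\dot X=\avg Q(t,X)$ and $\mu^km=X(t)_\#\big(\omega(\{\xi\})^k\omega\big)$. The last identity also holds at $t=0$, since the two continuous parts cancel there. So \eqref{transp} holds for every $\mu^km$. The final assertion is Theorem \ref{thm:spec}.
\end{proof}

The reason is that the jump matrix $1+\frac\lambda2\mu J$ commutes with $e^{\lambda hJ/2}$. Continuous masses $h$ and $-h$, concentrated on the two sides of a peakon, are therefore invisible to \eqref{laxx} at the instant of emission.

\begin{remark}
Without the bound on the density in (iii), a nonnegative Lax solution need not be of the form $X(t)_\#m_0$ with $X$ ordered. Consider
\[
u_x^2=u^2-12+2\sqrt{4-u}.
\]
The right side has a simple zero $u_*\in(3,\frac72)$ and is positive on $(u_*,4]$. Reflecting the solution at $u=4$ gives a periodic peaked profile, a construction like the patching in \cite{GLL}. Its momentum has density $1/(2\sqrt{4-u})$ and an atom of mass $4$ at each crest. Moreover $Q=12-2\sqrt{4-u}$, so $(\avg Q-12)m=-dx$. By Proposition \ref{prop:atoms}, $u(x-12t)$ is a Lax solution, and continuous mass passes through each crest at unit rate. We do not know whether Lax solutions are unique among all nonnegative paths.
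\end{remark}

\end{document}
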